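\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the sets of primes $\pi$ for which the Hall properties $\E_\pi$, $\C_\pi$ and $\D_\pi$ coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P.~Hall conjectured that, for a set $\pi$ of odd primes, the existence of a $\pi$-Hall subgroup in a finite group forces all maximal $\pi$-subgroups to be conjugate, that is, $\E_\pi=\D_\pi$. F.~Gross disproved this, which left the problem of finding the sets $\pi$ for which the equality holds. We give an arithmetic criterion for it, valid for every set of primes. We do the same for the equalities $\C_\pi=\D_\pi$ and $\E_\pi=\C_\pi$. In particular, $\E_\pi=\D_\pi$ holds for a continuum of sets, fails for all sufficiently thin sets with at least two elements, and is decidable for cofinite sets.
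\end{abstract}

\section{Introduction}

Fix a set of primes $\pi$, and write $\pi'$ for its complement. The sets of primes dividing an integer $n$ and the order of a finite group $G$ are denoted by $\pi(n)$ and $\pi(G)$. A {\it $\pi$-Hall subgroup} of $G$ is a $\pi$-subgroup whose index is a $\pi'$-number. In the notation of P.~Hall \cite{Hall}, $\E_\pi$ is the class of finite groups that have a $\pi$-Hall subgroup, $\C_\pi$ is the class of those that have exactly one conjugacy class of such subgroups, and $\D_\pi$ is the class of those whose maximal $\pi$-subgroups are all conjugate. Thus $\E_\pi\supseteq\C_\pi\supseteq\D_\pi$. The three classes coincide if $|\pi|\le1$ or $\pi'=\varnothing$.

Hall conjectured in \cite{Hall} that $\E_\pi=\D_\pi$ whenever $2\notin\pi$. Gross \cite{Gross86} showed that this fails for every finite set of at least two odd primes. What remains is the following problem; see \cite{Revin09,IM}.

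\bigskip
\noindent{\bf Problem 1.} For which sets of primes $\pi$ is $\E_\pi=\D_\pi$?
\bigskip

Z.~Arad and M.~Ward \cite{AW} obtained the equality for the set of all odd primes. D.O.~Revin \cite{Revin09} obtained it for the set of all primes greater than $y$, where $y\ge7$, and K.A.~Ilenko and N.V.~Maslova \cite{IM} removed the restriction on $y$. We know of no other nontrivial examples in the literature.

To state our answer, put $[d]_x=1+x+\dots+x^{d-1}$. For a Weyl group $W$ with degrees $d_1,\dots,d_l$, let
$$P_W(x)=[d_1]_x\cdots[d_l]_x$$
be its Poincar\'e polynomial, so that $P_W(1)=|W|$. The degrees are $2,3,\dots,l+1$ for $A_l$; \ $2,4,\dots,2l$ for $B_l$; \ $2,6,8,12$ for $F_4$; and $2,8,12,14,18,20,24,30$ for $E_8$.

Suppose that $|\pi|\ge2$, and let $r<s$ be the two smallest elements of $\pi$. We call $(W,x)$ a {\it test pair} for $\pi$ if $x$ is an integer, $|x|>1$ is a prime power, and $\pi$, $W$, $x$ are as in a row of Table~\ref{T}.

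\begin{table}[ht]
\centering
\caption{Test pairs}\label{T}
\smallskip
{\small
\begin{tabular}{|c|l|l|l|}\hline
 & $\pi$ & $W$ & $x$\\ \hline
1 & arbitrary & $A_{r-1}$ & $x=r^f$, and $x\equiv1\ (\mathrm{mod}\ t)$ for some $t\in\pi$\\ \hline
2 & $r>2$ & $A_{r-1}$ & $x$ is a primitive root modulo $r^2$,\\
  & & & and $x\equiv1\ (\mathrm{mod}\ t)$ for some $t\in\pi$\\ \hline
3 & $r=2$ & $B_{(s-1)/2}$ & $x\equiv1\ (\mathrm{mod}\ 4s)$\\ \hline
4 & $r=3$, $13\in\pi$ & $F_4$ & $x\equiv1\ (\mathrm{mod}\ 39)$\\ \hline
5 & $r=5$, $31\in\pi$ & $E_8$ & $x\equiv1\ (\mathrm{mod}\ 155)$\\ \hline
\end{tabular}}
\end{table}

\begin{thm}[Main theorem]\label{main}
Suppose that $|\pi|\ge2$ and $\pi'\ne\varnothing$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\E_\pi=\D_\pi$.
\item $\C_\pi=\D_\pi$.
\item $\{2,3\}\not\subseteq\pi$, and for every test pair $(W,x)$ the integer $xP_W(x)$ has a prime divisor in $\pi\setminus\{r\}$.
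\end{enumerate}
\end{thm}

The next three statements show how the criterion is applied.

\begin{cor}\label{c1}
We have $\E_\pi=\D_\pi$ in each of the following cases.
\begin{enumerate}[\rm(a)]
\item For some $m$ with $3\le m\le\min\pi$, the set $\pi$ contains all primes congruent to $1$ modulo $m$.
\item $\pi'=\{3,7\}\cup\sigma$, where $\sigma$ is any set of primes congruent to $7$ modulo $8$.
\end{enumerate}
\end{cor}

The results of \cite{AW,Revin09,IM} quoted above are the case of (a) in which $m=\min\pi$ and $\pi$ contains all larger primes. Taking $m=3$, we see that Hall's conjecture is true for every set of odd primes that contains the primes congruent to $1$ modulo $3$. So it is true for a continuum of sets. Taking $m$ large, we get examples of arbitrarily small density. Part (b) gives a continuum of examples containing~$2$.

\begin{cor}\label{c2}
There is an algorithm which, given a finite set $\pi'$, decides whether $\E_\pi=\D_\pi$. If $1\le|\pi'|\le2$, then $\E_\pi=\D_\pi$ if and only if $\pi'$ is $\{2\}$, $\{3,7\}$, or $\{2,p\}$ with $p\ne13$.
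\end{cor}

\begin{cor}\label{c3}
Let $|\pi|\ge2$, and let $u$ be the smallest odd prime in $\pi$. If the number of elements of $\pi$ up to $y$ is $o(y^{1/(u-1)}/\log y)$ as $y\to\infty$, then $\C_\pi\neq\D_\pi$.
\end{cor}

Corollary~\ref{c3} extends the theorem of Gross to infinite sets. Condition (3) involves infinitely many primes, and this is unavoidable: by Corollary~\ref{c3}, a set satisfying (3) agrees on arbitrarily long initial segments with sets that do not.

The remaining equality is $\E_\pi=\C_\pi$. By a theorem of E.P.~Vdovin and Revin \cite{VR13}, it holds exactly when the $\pi$-Hall subgroups of all finite groups are pronormal. Gross \cite{Gross87} proved it for $2\notin\pi$, and the case $|\pi'|=1$ was studied in \cite{BR,Nesterov}. Below, $n_\pi$ is the largest positive $\pi$-number dividing $n$.

\begin{thm}\label{conj}
We have $\E_\pi\ne\C_\pi$ if and only if one of the following holds.
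\begin{enumerate}[\rm(a)]
\item $2,7\in\pi$ and $3,13,19,37\notin\pi$.
\item For some prime power $q$ and odd prime $n$, $|\GL_{n-1}(q)|$ is a $\pi$-number and $[n]_q$ is a $\pi'$-number.
\item For some prime power $q$, $|\GL_3(q)|$ is a $\pi$-number and $(q^2+1)[5]_q$ is a $\pi'$-number.
\item $2,3\in\pi$, and there is an integer $x\equiv1\pmod4$ such that $|x|>1$ is a power of a prime in $\pi'$ and one of the following holds:
\begin{enumerate}
\item[\rm(d1)] $(x^2-1)_\pi\in\{48,120\}$, or $(x^2-1)_\pi=24$ and $x\equiv1\pmod3$;
\item[\rm(d2)] $\big((x-1)(x^2-1)(x^3-1)\big)_\pi=2^7\cdot3$;
\item[\rm(d3)] $\big((x^2-1)(x^4-1)(x^6-1)\big)_\pi=2^{10}\cdot3^4\cdot5\cdot7$.
\end{enumerate}
\end{enumerate}
\end{thm}

Our approach comes from N.Ch.~Manzaeva's proof \cite{Man} (see also \cite{VMR}) that $\D_\pi$ passes to overgroups of $\pi$-Hall subgroups. She plays the list of simple groups in $\E_\pi\setminus\D_\pi$ against the property of having a normal abelian $r'$-Hall subgroup. This property, which goes back to \cite{VR02}, is inherited by all sections of a group. In this way she shows that no member of the list is a composition factor of the overgroup. We use the same two ingredients with the group varying. From any member of the list we descend to one of five kinds of small groups, whose type depends only on $r$ and $s$. Conversely, in these small groups we exhibit $\pi$-subgroups that do not embed in a $\pi$-Hall subgroup. The lists we use are due to Gross, Revin and Vdovin, and they depend on the classification of finite simple groups.

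\section{Notation and preliminary results}

We consider finite groups only. For a group of Lie type, $\F_q$ is the base field, $p$ is its characteristic, and $W(S)$ is the Weyl group of the $BN$-pair of $S$. The Tits group is counted as sporadic. We identify $\eta=\pm1$ with its sign, and write $\GL^+_n(q)=\GL_n(q)$ and $\GL^-_n(q)=\mathrm{GU}_n(q)$, and similarly for $\SL$, $\PSL$ and $E_6$. For odd $q$, the sign $\eps$ is defined by $q\equiv\eps\pmod4$.

\begin{lem}\label{basic}
\begin{enumerate}[\rm(a)]
\item The composition factors of an $\E_\pi$-group lie in $\E_\pi$ {\rm\cite[Lemma~1]{Hall}}.
\item If all composition factors of $G$ lie in $\C_\pi$, then so does $G$ {\rm(Chunikhin; see \cite[Lemma~2.1(f)]{RV10})}. The same is true for $\D_\pi$ {\rm\cite[Theorem~7.7]{RV06}}.
\item If $2\notin\pi$, then $\E_\pi=\C_\pi$ {\rm\cite[Theorem~A]{Gross87}}.
\item Two $\pi$-Hall subgroups with Sylow towers of the same complexion are conjugate {\rm\cite[Theorem~A1]{Hall}}.
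\end{enumerate}
\end{lem}

\begin{lem}[{\cite{Gross86}, \cite[Lemmas 5--7]{Revin09}; see \cite[Lemma~9]{Man}}]\label{odd}
Let $2\notin\pi$, and let $S\in\E_\pi\setminus\D_\pi$ be simple. Put $\rho=\pi\cap\pi(S)$ and $r_0=\min\rho$. Then $|\rho|\ge2$ and one of the following holds.
\begin{enumerate}[\rm(a)]
\item $S=O'N$ and $\rho=\{3,5\}$.
\item $S$ is of Lie type, $p\in\pi$, $p$ divides $|W(S)|$, and every other prime in $\rho$ divides $q-1$ but not $|W(S)|$.
\item $S=\PSL_n^\eta(q)$, $n\ge r_0$, $\eta q$ is a primitive root modulo $r_0^2$, and $\rho\setminus\{r_0\}\subseteq\pi(q-\eta)$.
\item $S$ is $F_4(q)$, $E_6^\pm(q)$, $E_7(q)$ or $E_8(q)$, and $\{3,13\}\subseteq\rho\subseteq\pi(q-\eta)$ for some $\eta$.
\item $S=E_8(q)$, $3,7\notin\pi$, and $\{5,31\}\subseteq\rho\subseteq\pi(q-\eta)$ for some $\eta$.
\end{enumerate}
\end{lem}

Item (c) follows from items (B)(a)--(c) of \cite[Lemma~9]{Man}. The conditions there say that $\eta q$ has order $r_0-1$ modulo $r_0$, that $r_0^2\nmid q^{r_0-1}-1$, and that $\lfloor n/(r_0-1)\rfloor=\lfloor n/r_0\rfloor$. Since $r_0$ divides $|S|$, the last condition gives $n\ge r_0$.

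\begin{lem}[{\cite[Lemmas 5, 7, 8]{GRV}, \cite[Lemma~5.1, Theorem~5.2]{RV06}}]\label{even}
Let $2\in\pi$ and $3\notin\pi$. Let $H$ be a proper $\pi$-Hall subgroup of a simple group $S$, and suppose that $\rho=\pi\cap\pi(S)$ has at least two elements. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $S$ is $J_1$ or ${}^2G_2(q)$, and $H$ is a Frobenius group of order $56$.
\item $S$ is of Lie type, $p=2$, $\rho\subseteq\{2\}\cup\pi(q-1)$, and $H$ has a normal Sylow $2$-subgroup with abelian quotient.
\item $S$ is of Lie type, $p\notin\pi$, $\rho\subseteq\pi(q-\eps)$, and $H$ has a normal abelian $2'$-Hall subgroup.
\end{enumerate}
\end{lem}

An odd characteristic $p\in\pi$ does not appear here, because $H$ would then lie in a Borel subgroup, and the latter has even index.

\begin{lem}[{\cite[Theorem~3]{Revin08}; see \cite[Condition~VII]{GRV}}]\label{VII}
In case {\rm(c)} of Lemma~{\rm\ref{even}}, suppose that $S\notin\D_\pi$. Then $\rho$ contains an odd prime $t$ such that either $t=7$ or one of the following holds.
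\begin{enumerate}[\rm(a)]
\item $S=\PSL_n^\pm(q)$ and $t\le n+1$.
\item $S$ is $B_n(q)$ or $C_n(q)$, and $t\le2n+1$.
\item $S$ is $D_n(q)$ or ${}^2D_n(q)$, and $t\le2n$.
\item $S$ is $F_4(q)$ or $E_6^\pm(q)$, and $t=5$.
\item $S=E_7(q)$ and $t\in\{5,11\}$, or $S=E_8(q)$ and $t\in\{5,11,13,31\}$.
\end{enumerate}
\end{lem}

Lemmas \ref{odd} and \ref{VII} are deliberately weaker than the printed statements. In particular, we allow both signs $\eta$ for $E_6^\pm(q)$ in Lemma~\ref{odd}(d), and we allow the prime $31$ in Lemma~\ref{VII}(e). The subgroups $3^3{:}13$ of $F_4(q)$ and $2^5{:}31$ of $E_8(q)$ indicate that these cases should be kept.

\begin{lem}\label{exotic}
If $p\ne3$, then $F_4(q)$ has a $\{3,13\}$-subgroup whose Sylow $13$-subgroup is not normal. If $q\equiv\pm1\pmod5$, then $E_8(q)$ has a $\{5,31\}$-subgroup whose Sylow $31$-subgroup is not normal.
\end{lem}

\begin{proof}
It suffices to find the subgroups $3^3.\SL_3(3)$ and $5^3.\SL_3(5)$, with the natural action. By \cite{CLSS}, the first lies in $F_4(p)$ for $p\ge5$. The second lies in $E_8(p^a)$ for $p\ne2,5$, where $a=1$ if $p\equiv\pm1\pmod5$ and $a=2$ otherwise. For $p=2$, use parabolic subgroups of $\PSL_4(3)<F_4(2)$ \cite{Atlas} and of $\PSL_4(5)<E_8(4)$ \cite{CLSS}. Finally, if $q\equiv\pm1$ and $p\not\equiv\pm1\pmod5$, then $q$ is a square.
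\end{proof}

\begin{lem}\label{ree}
Suppose that $\{2,3\}\not\subseteq\pi$ and $G\in\E_\pi\setminus\C_\pi$. Then $G$ has a composition factor $S={}^2G_2(q)$ such that $\pi\cap\pi(S)=\{2,7\}$ and $7$ divides $q+1$.
\end{lem}

\begin{proof}
By Lemma~\ref{basic}, we have $2\in\pi$, and some composition factor $S$ has two nonconjugate $\pi$-Hall subgroups. Lemma~\ref{even} applies to both. By Lemma~\ref{basic}(d) they fall under different items of that lemma. This is possible only for items (a) and (c), with $S={}^2G_2(q)$. For this group $\eps=-1$.
\end{proof}

The last lemma is needed only for Theorem~\ref{conj}.

\begin{lem}\label{nonconj}
Let $2,3\in\pi$, and let $S$ be a simple group with two nonconjugate $\pi$-Hall subgroups. Put $\rho=\pi\cap\pi(S)$. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $S=M_{23}$ and $11\notin\pi$.
\item $S=\PSL_n(q)$, and the stabilizer of some flag is a $\pi$-Hall subgroup. The dimensions of the successive quotients of the flag are, in some order, $(1,n-1)$ with $n$ an odd prime, $(2,3)$, $(1,2,2)$, $(3,4)$ or $(5,6)$.
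\item $S$ is classical, $p\notin\pi$, and one of the following holds:
\begin{enumerate}[\rm(i)]
\item $(q^2-1)_\pi\in\{48,120\}$, or $(q^2-1)_\pi=24$ and $q\equiv\pm1\pmod{12}$;
\item $S=\PSL_n^\eta(q)$, $\eta q\equiv5\pmod8$, $(q+\eta)_3=3$, and either $n=3$ and $\rho=\{2,3\}$, or $n=4$, $\rho=\{2,3,5\}$ and $5\mid q^2+1$;
\item the natural module has dimension $11$ or $12$, and $\rho=\{2,3\}$;
\item $S=\Omega/Z(\Omega)$, where $\Omega$ is $\Omega_7(q)$, $\Omega_8^+(q)$ or $\Omega_9(q)$, and $|\Omega|_\pi$ is $2^9\cdot3^4\cdot5\cdot7$, $2^{13}\cdot3^5\cdot5^2\cdot7$ or $2^{14}\cdot3^5\cdot5^2\cdot7$, respectively.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
We read this off from the classification of Hall subgroups, which is collected in \cite[Appendix~1]{VR11}. Alternating groups have at most one class of $\pi$-Hall subgroups \cite[Lemma~2.3]{RV10}. The sporadic groups give (a) \cite[Theorem~4.1]{Revin02}. If $S$ is of Lie type and $p\in\pi$, then a $\pi$-Hall subgroup lies in a Borel subgroup or is parabolic, and the only ones not determined up to conjugacy by their order are those in (b) \cite{Revin99}.

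Let $p\notin\pi$. The following references are to \cite{RV10}. Exceptional groups have at most one class (Lemmas 7.1--7.6). So do orthogonal groups of dimension at least $7$, unless (iii) or (iv) holds (Lemma 6.7). The group $\PSL_2(q)$ has more than one class only in case (i) (Lemma 3.1), and a symplectic group has more than one class only if $\SL_2(q)$ does (Lemma 4.4).

Let $S=\PSL_n^\eta(q)$ with $n\ge3$. By Lemma 4.3, apart from the case $n=4$ of (ii) and the case $n=11$ of (iii), there are two kinds of $\pi$-Hall subgroups.
\begin{itemize}
\item Those of the first kind are monomial and form one class. They occur only if $q\equiv\eta\pmod{12}$, or $n=3$ and $q\equiv\eta\pmod4$.
\item Those of the second kind lie in a subgroup of type $\GL_2^\eta(q)\wr S_{\lfloor n/2\rfloor}$. They occur only if $q\equiv-\eta\pmod3$, $\rho\subseteq\pi(q^2-1)$ and $\GL_2^\eta(q)\in\E_\pi$. They form one class if $\GL_2^\eta(q)\in\C_\pi$.
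\end{itemize}
By Lemma 3.2, $\GL_2^\eta(q)\in\E_\pi$ if and only if $\pi\cap\pi(q^2-1)\subseteq\pi(q-\eps)$ or $(q^2-1)_\pi=24$, and each of these conditions gives one class. If both conditions hold, we have (i). Otherwise both kinds must occur in $S$. Then $n=3$, $\eta=\eps$ and $3\nmid q-\eps$. So $(q^2-1)_\pi=24$, and we have (ii).
\end{proof}

\section{Proof of the main theorem}

Call a test pair $(W,x)$ {\it bad} if no prime in $\pi\setminus\{r\}$ divides $xP_W(x)$. Clearly (1) implies (2). Steps 1 and 2 show that (2) implies (3), and Steps 3--5 show that (3) implies (1).

\bigskip
{\bf Step 1.} If $2,3\in\pi$, then $\C_\pi\ne\D_\pi$.

\begin{proof}
Let $n=\min\pi'$, so that $n\ge5$. The $\pi$-Hall subgroups of $S_n$ are its subgroups of index $n$. Since $n\ne6$, these are the point stabilizers, so $S_n\in\C_\pi$. The $\pi$-subgroup $S_2\times S_{n-2}$ fixes no point, so $S_n\notin\D_\pi$.
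\end{proof}

From now on $\{2,3\}\not\subseteq\pi$.

\bigskip
{\bf Step 2.} If there is a bad pair $(W,x)$, then $\C_\pi\ne\D_\pi$.

\begin{proof}
Write $x=\eta q$ with $q>1$ a power of a prime $p$. According to the row of Table~\ref{T}, let $G$ be
$$\GL_r(q),\quad \GL_r^\eta(q),\quad \SO_s(q),\quad F_4(q),\quad E_8(q),$$
and let $k$ be $r$, $r$, $(s-1)/2$, $4$, $8$, respectively. In every case $|G|$ is the product of $|x-1|^k\,|P_W(x)|$ and a power of $q$. No composition factor of $G$ is a group ${}^2G_2(3^f)$ with $f>1$. By Lemma~\ref{ree}, it therefore suffices to find a $\pi$-Hall subgroup $H$ of $G$ and a $\pi$-subgroup $K$ that is not conjugate to a subgroup of $H$. In rows 1 and 2, let $t\in\pi$ divide $x-1$, so that $t\ne r$, and let $c$ be the permutation matrix of an $r$-cycle.

\smallskip
{\it Row $1$.} A Borel subgroup $B$ has index $P_W(x)$. This index is congruent to $1$ modulo $r$ and the pair is bad, so it is a $\pi'$-number. Hence a $\pi$-Hall subgroup $H$ of the solvable group $B$ is a $\pi$-Hall subgroup of $G$. It has a normal Sylow $r$-subgroup. The monomial subgroup $K=C_t\wr\langle c\rangle$ does not.

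\smallskip
In rows 2--5 the integer $x$ is prime to $r$, so badness gives $p\notin\pi$. We claim that
$$P_W(x)_\pi=|W|_r.$$
By badness only the prime $r$ has to be considered. In row 2, the only factor $[d]_x$ with $2\le d\le r$ that is divisible by $r$ is $[r-1]_x$, and it is not divisible by $r^2$. In rows 3--5 we have $x\equiv1\pmod r$, and $x\equiv1\pmod4$ if $r=2$. Hence $([d]_x)_r=d_r$ for all $d$. This proves the claim.

The group $G$ has subgroups $T\trianglelefteq N$ with $T$ abelian of order $|x-1|^k$ and $N/T\simeq W$. In row 2 these are the diagonal and monomial subgroups, taken with respect to an orthonormal basis if $\eta=-1$. In rows 3--5, $T$ comes from the split maximal torus if $\eta=1$, and from its twist by the central element $-1\in W$ if $\eta=-1$. Let $H$ be the product of the $\pi$-Hall subgroup of $T$ and a Sylow $r$-subgroup of $N$. Then $|H|=|T|_\pi|W|_r=|G|_\pi$. Moreover, $H$ has a normal abelian $r'$-Hall subgroup, and hence so does every subgroup of $H$.

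\smallskip
{\it Row $2$.} We compare centralizers, as in Step~2 of \cite{Man}. Here $r\nmid|T|$, so we may take $\langle c\rangle$ as the Sylow $r$-subgroup of $H$. The group $C_H(c)$ is generated by $c$ and scalar matrices, so its Sylow $t$-subgroup is cyclic.

Since $p\ne r$, the natural module is the direct sum of the line spanned by $(1,\dots,1)$ and the hyperplane of vectors with coordinate sum zero. This sum is orthogonal in the unitary case. The maps that act on each summand as a scalar of order dividing $t$ form a subgroup $C_t\times C_t$ of $C_G(c)$. Put $K=\langle c\rangle\times C_t\times C_t$. If $K^g\le H$, then by Sylow's theorem in $H$ we may assume $\langle c\rangle^g=\langle c\rangle$. Then $K^g\le C_H(c)$, which is impossible.

\smallskip
{\it Row $3$.} As $s$ is odd, we may take the quadratic form to be a sum of $s$ squares. Let $K$ be generated by the diagonal matrices with entries $\pm1$ and determinant $1$, together with the permutation matrix of an $s$-cycle. This is a $\{2,s\}$-group whose Sylow $s$-subgroup is not normal, so it does not embed in $H$.

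\smallskip
{\it Rows $4$ and $5$.} The subgroup $K$ given by Lemma~\ref{exotic} has no normal $r'$-Hall subgroup, so it does not embed in $H$.
\end{proof}

The next step allows us to pass from a large group to a small test pair.

\bigskip
{\bf Step 3.} Let $(W,x)$ be a test pair, and if it comes from row 5, assume that $7\notin\pi$. Suppose that there is a group $S$ with
$$\pi\cap\pi(S)\subseteq\{r\}\cup\pi(x-1)\quad\text{and}\quad\pi(xP_W(x))\subseteq\pi(S).$$
Then $(W,x)$ is bad.

\begin{proof}
In every row, $r$ is the only prime in $\pi$ that divides $|W|$. Suppose that $t\in\pi\setminus\{r\}$ divides $xP_W(x)$. Then $t\in\pi(S)$, so $x\equiv1\pmod t$. Hence $xP_W(x)\equiv|W|\not\equiv0\pmod t$, a contradiction.
\end{proof}

Suppose now that $\E_\pi\ne\D_\pi$. By Lemma~\ref{basic}, there is a simple group $S\in\E_\pi\setminus\D_\pi$. Put $\rho=\pi\cap\pi(S)$. Then $|\rho|\ge2$ and $S$ is not a $\pi$-group. We must find a bad pair.

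\bigskip
{\bf Step 4.} If $2\notin\pi$, then there is a bad pair.

\begin{proof}
In each case of Lemma~\ref{odd} we name a test pair to which Step~3 applies.

(a) Here $r=3$ and $5\in\pi$. Since $11$ is a primitive root modulo $9$, the pair $(A_2,11)$ is in row 2. We have $11P_{A_2}(11)=2^2\cdot3\cdot7\cdot11\cdot19$, and all these primes divide $|O'N|$.

(b) The set $\pi(W(S))$ consists of all primes up to some bound. So every prime less than $p$ divides $|W(S)|$, and therefore does not lie in $\pi$. Thus $r=p$, and $(A_{r-1},q)$ is in row 1.

Since $r$ divides $|W(S)|$, either $S$ has a Levi factor of type $A_{r-1}$ over $\F_q$ or $\F_{q^2}$, or $r=3$ and $S$ is $G_2(q)$ or ${}^3D_4(q)$. The last two groups contain $\SL_3(q)$. In all cases $\pi(\SL_r(q))\subseteq\pi(S)$, and $qP_{A_{r-1}}(q)$ divides $|\SL_r(q)|$.

(c) Put $x=\eta q$. An odd prime $\ell<r_0$ divides $x(x^{\ell-1}-1)$, and $2\le\ell-1<n$. So $\ell\in\pi(S)$, and hence $\ell\notin\pi$. Thus $r=r_0$, and $(A_{r-1},x)$ is in row 2. The integer $xP_{A_{r-1}}(x)$ divides $|\SL_n^\eta(q)|$, which has the same prime divisors as $|S|$.

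(d) Here $r=3$, and $(F_4,x)$ with $x=\eta q$ is in row 4. The integer $xP_{F_4}(x)$ divides $|F_4(q)|$, which divides $|S|$.

(e) Here $r=5$ and $7\notin\pi$, and $(E_8,x)$ with $x=\eta q$ is in row 5. The integer $xP_{E_8}(x)$ divides $|S|$.
\end{proof}

{\bf Step 5.} If $2\in\pi$, then there is a bad pair.

\begin{proof}
Now $r=2$ and $3\notin\pi$. If $7\in\pi$, then $(A_1,8)$ is bad. If $31\in\pi$ and $11\notin\pi$, then $(A_1,32)$ is bad. So we may assume that $7\notin\pi$, and that $11\in\pi$ if $31\in\pi$. In particular, case (a) of Lemma~\ref{even} does not occur.

In case (b) of that lemma, put $x=q^2$ if $S$ is a Suzuki group and $x=q$ otherwise. Then $x+1$ divides $|S|$. The pair $(A_1,x)$ is in row 1, and it is bad by Step~3.

In case (c), put $x=\eps q$ and take $t$ from Lemma~\ref{VII}. If $S=E_8(q)$ and $t=31$, then $11\in\pi$. Since $11$ divides $|E_8(q)|$, we may replace $t$ by $11$. We claim that
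\begin{equation}\label{e1}
\pi(q^{2i}-1)\subseteq\pi(S)\quad\text{for }1\le i\le(t-1)/2.
\end{equation}
In case (a) of Lemma~\ref{VII} we have $2i\le n$, in case (b) we have $i\le n$, and in case (c) we have $i\le n-1$. So \eqref{e1} follows from the order formulae of the classical groups. In case (d), $q^8-1$ divides $|S|$. For $E_7(q)$ each of $2,4,\dots,10$ divides a degree of the Weyl group, and for $E_8(q)$ each of $2,4,\dots,12$ does. This proves \eqref{e1}.

We have $s\le t$, and $s\ne p$ because $p\notin\pi$. So $s$ divides $q^{s-1}-1$, and \eqref{e1} gives $s\in\rho$. As $\rho\subseteq\pi(x-1)$, we obtain $x\equiv1\pmod{4s}$. Thus $(B_{(s-1)/2},x)$ is in row 3. It is bad by \eqref{e1} and Step~3.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Proofs of the corollaries}

We write $\Phi_m$ for the $m$th cyclotomic polynomial. Let $m\ge3$. Recall that every prime divisor of $\Phi_m(x)$ either has $x$ of order $m$ modulo it, and so is congruent to $1$ modulo $m$, or is the largest prime divisor of $m$. In the latter case it divides $\Phi_m(x)$ only once.

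\begin{proof}[Proof of Corollary~{\rm\ref{c1}}]
(a) Let $(W,x)$ be a test pair. Since $3\le m\le r$, row 3 does not occur, and in the other rows $\Phi_m$ divides $P_W$. It suffices to show that $\Phi_m(x)$ has a prime divisor $\ell\ne r$ with $\ell\equiv1\pmod m$.

In each row $x\equiv1\pmod t$ for some prime $t\ge r+2$. So $|x|\ge r+1$, and
$$|\Phi_m(x)|>(|x|-1)^{\varphi(m)}\ge r^2.$$
If $r\equiv1\pmod m$, then $r$ can divide $\Phi_m(x)$ only in row 2, and there $r^2\nmid\Phi_m(x)$. Hence, if no $\ell$ existed, we would have $|\Phi_m(x)|\le mr\le r^2$, a contradiction.

(b) Here $r=2$ and $s=5$, so only rows 1 and 3 occur. In row 1 we have $x=2^f$ with $f\ne1,3$, since $2^f-1$ has a divisor in $\pi$. Hence $2^f+1$ is not a power of $3$. It has no prime divisor congruent to $7$ modulo $8$, because modulo such a prime $2$ is a square and $-1$ is not. So it has a prime divisor in $\pi\setminus\{2\}$. In row 3, $P_{B_2}(x)$ is divisible by $x^2+1$, which has a prime divisor congruent to $1$ modulo $4$.
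\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{c2}}]
The polynomial $x+1$ divides $P_W(x)$. So for a bad pair all prime divisors of $x(x+1)$ lie in the finite set $\pi'\cup\{r\}$. By St{\o}rmer's theorem (see \cite{Lehmer}) there are finitely many such $x$, and they can be listed. This gives the algorithm.

Let $1\le|\pi'|\le2$. If $2,3\in\pi$, the equality fails. If $2\in\pi$ and $3\notin\pi$, then either $(A_1,8)$ is bad, or $\pi'=\{3,7\}$ and Corollary~\ref{c1}(b) applies. The cases $\pi'=\{2\}$ and $\pi'=\{2,3\}$ are covered by Corollary~\ref{c1}(a).

Let $\pi'=\{2,p\}$ with $p\ge5$, so that $r=3$, and let $(W,x)$ be bad. By the proof of Corollary~\ref{c1}(a), $x^2+x+1$ has a prime divisor congruent to $1$ modulo $3$. This divisor must be $p$. Hence $p\nmid x(x+1)$, and $x(x+1)$ is a $\{2,3\}$-number. The only pairs of consecutive positive $\{2,3\}$-numbers are $(1,2)$, $(2,3)$, $(3,4)$ and $(8,9)$. Since $x-1$ has a prime divisor greater than $3$, we get $x\in\{8,-4,-9\}$. Of these, only $x=-4$ occurs in Table~\ref{T}, and it gives $p=13$.

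Conversely, $-4$ is a primitive root modulo $9$, it is congruent to $1$ modulo $5$, and $-4P_{A_2}(-4)=2^2\cdot3\cdot13$. So $(A_2,-4)$ is bad when $\pi'=\{2,13\}$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{c3}}]
By Theorem~\ref{main} we may assume that $\{2,3\}\not\subseteq\pi$, and we need a bad pair. Take $W$ from row 2 if $r>2$, and from row 3 if $r=2$. The polynomial $F(x)=xP_W(x)$ is monic, of degree $D$ say. Its irreducible factors are $x$ and cyclotomic polynomials of degree at most $u-1$.

There are $O(y^{1/2})$ elements of $\pi$ up to $y$. So we can fix $z\ge s$ with
$$5D\sum_{\ell\in\pi,\ \ell>z}\frac1{\ell-1}<\frac12 .$$
Let $M$ be the product of $r^2$ and all $t\in\pi$ with $r<t\le z$. Choose $a$ congruent to $1$ modulo each such $t$, so that $a$ is a primitive root modulo $r^2$ if $r>2$, and $a\equiv1\pmod4$ if $r=2$. For every prime $q\equiv a\pmod M$, the pair $(W,q)$ is a test pair, and $F(q)\equiv|W|\not\equiv0$ modulo each such $t$. The number of these primes $q\le X$ is $(1+o(1))Y$, where $Y=X/(\varphi(M)\log X)$.

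We discard those $q$ for which $F(q)$ has a divisor $\ell\in\pi$ with $\ell>z$. Such an $\ell$ is at most $(X+1)^{u-1}$, and it confines $q$ to at most $D$ classes modulo $M\ell$.

For $\ell\le X^{1/2}$ and large $X$, the Brun--Titchmarsh inequality \cite{MV} bounds the number of primes up to $X$ in one class by
$$\frac{2X}{\varphi(M)(\ell-1)\log(X/M\ell)}\le\frac{5Y}{\ell-1}.$$
So these $\ell$ remove fewer than $Y/2$ primes.

Each $\ell>X^{1/2}$ removes at most $D(X/\ell+1)$ primes. By partial summation, the sum of the terms $X/\ell$ is $O(X^{3/4})$. By hypothesis, the number of $\ell\in\pi$ up to $(X+1)^{u-1}$ is $o(X/\log X)$. So these $\ell$ remove $o(Y)$ primes. For large $X$ some $q$ survives, and $(W,q)$ is bad.
\end{proof}

\section{Proof of Theorem \ref{conj}}

{\bf Step 1.} Each of (a)--(d) implies $\E_\pi\ne\C_\pi$.

\begin{proof}
(a) The group ${}^2G_2(27)$ has order $2^3\cdot3^9\cdot7\cdot13\cdot19\cdot37$. It has two nonisomorphic subgroups of order $56$. One is a Frobenius group in the normalizer of a Sylow $2$-subgroup. The other is the product of $C_2$ and a dihedral group of order $28$, in the involution centralizer $C_2\times\PSL_2(27)$.

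(b), (c) Take the stabilizers of a point and of a hyperplane in $\GL_n(q)$, or the stabilizers of subspaces of dimensions $2$ and $3$ in $\GL_5(q)$. Their indices are $[n]_q$ and $(q^2+1)[5]_q$, respectively. They are nonconjugate $\pi$-Hall subgroups.

In (d), write $x=\eta q$ with $q>1$.

(d1) The $\pi$-part of $|\PSL_2(q)|$ is $24$, $60$ or $12$. In the first case $q\equiv\pm1\pmod8$, and in the second $q\equiv\pm1\pmod{10}$. By Dickson's list of subgroups, there are then two classes of subgroups $S_4$ or $A_5$, respectively. In the third case $12\mid q-\eta$, so $\PSL_2(q)$ contains both $A_4$ and a dihedral group of order $12$.

(d2) The hypothesis gives $(x-1)_\pi=4$ and $(x^2-1)_\pi=24$. The monomial subgroup $C_4\wr S_3$ of $\GL_3^\eta(q)$ is an irreducible $\pi$-Hall subgroup. The preimage in $\GL_2^\eta(q)$ of $S_4\le\PGL_2(q)$ is solvable and has a $\pi$-Hall subgroup $L$ of order $96$. Then $L\times C_4\le\GL_2^\eta(q)\times\GL_1^\eta(q)$ is a reducible $\pi$-Hall subgroup of $\GL_3^\eta(q)$.

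(d3) Here $p>7$. Reduction of the $E_7$ root lattice modulo $p$ embeds $L=W(E_7)'\simeq\Sp_6(2)$ in $\Omega_7(q)$ as an absolutely irreducible subgroup. We have $|L|=2^9\cdot3^4\cdot5\cdot7=|\Omega_7(q)|_\pi$. Since $\mathrm{Out}(L)=1$, the subgroup $L$ is self-normalizing in $\SO_7(q)$. So for $g\in\SO_7(q)\setminus\Omega_7(q)$ the subgroups $L$ and $L^g$ are not conjugate in $\Omega_7(q)$.
\end{proof}

{\bf Step 2.} If $\E_\pi\ne\C_\pi$, then one of (a)--(d) holds.

\begin{proof}
Suppose that $\{2,3\}\not\subseteq\pi$, and take $S={}^2G_2(3^f)$ from Lemma~\ref{ree}. Since $7\mid3^f+1$, we have $3\mid f$. So $S$ contains ${}^2G_2(27)$, and (a) holds.

Let $2,3\in\pi$. If $7\notin\pi$, then (b) holds with $q=2$ and $n=3$. If $11\notin\pi$, then (d1) holds with $x=-11$. So assume that $7,11\in\pi$. By Lemma~\ref{basic} there is a simple group $S\in\E_\pi\setminus\C_\pi$, and we apply Lemma~\ref{nonconj}. Case (a) of that lemma is excluded. So is case (c)(iii), since there $7$ divides $|S|$.

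In case (b) of the lemma, let $m$ be the largest of the listed dimensions. Every prime divisor of $|\GL_m(q)|$ divides the order of the flag stabilizer, so $|\GL_m(q)|$ is a $\pi$-number. For the dimensions $(2,3)$ the index of the stabilizer is $(q^2+1)[5]_q$, which gives (c). In the other cases $m+1$ is an odd prime and $[m+1]_q$ divides the index, which gives (b).

Case (c)(i) gives (d1) with $x=\eps q$. In case (c)(ii), put $x=\eta q$. The product $(x-1)(x^2-1)(x^3-1)$ has $2$-part $2^7$ and $3$-part $3$. If $n=4$, then $x$ has order $4$ modulo $5$, so the product is prime to $5$. All its prime divisors lie in $\pi(S)$, so (d2) holds.

In case (c)(iv) we have $p>7$. As in Step~1, $|\Omega_7(q)|_\pi$ is divisible by $2^9\cdot3^4\cdot5\cdot7$. Moreover,
$$|\Omega_8^+(q):\Omega_7(q)|=q^3(q^4-1)\quad\text{and}\quad|\Omega_9(q):\Omega_7(q)|=q^7(q^8-1)$$
are divisible by $240$ and $480$, respectively. So in all three subcases $|\Omega_7(q)|_\pi=2^9\cdot3^4\cdot5\cdot7$. This is (d3) with $x=\eps q$.
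\end{proof}

\end{document}
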